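\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KD}{K_D}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Davis's inequality for flows commuting with a Markov semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $-A$ generate a symmetric sub-Markov semigroup, and let $X$ generate a
measure-preserving flow that commutes with it. Under a subordination
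condition, we prove that $XA^{-1}$ is of weak type $(1,1)$ on real-valued
functions with Davis's constant $\KD=\pi^2/(8\beta(2))$. The space need not
be a product, and $A$ need not be a square root. On every Carnot group of
step two, this determines the weak-type norm of every central Riesz
transform: it is $\KD$ times the $L^2$ norm. The same identity holds on CR
spheres and for the first-order Riesz transforms of every nondegenerate
symmetric $1$-stable process. The main tool is a Lipschitz truncation along
the flow that does not increase the $L^1$ norm of the discretized generator.
It also gives a short proof of the theorem of Ba\~nuelos, Hormozi and
Volberg on the classical Riesz transforms.
\end{abstract}

\section{Introduction}

Write $\|g\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\mu\{|g|>\lambda\}$. Davis
\cite{Davis} showed that the norm of the Hilbert transform from real $L^1$
to $L^{1,\infty}$ is
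\[
 \KD=\frac1a,\qquad a=\frac{8\beta(2)}{\pi^2},\qquad
 \beta(2)=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}.
\]
Ba\~nuelos, Hormozi and Volberg \cite{BHV} recently obtained the same norm
for $\partial_x(-\partial_x^2+L)^{-1/2}$ on a product $\R\times Y$, where
$L$ is a Markov generator on $Y$. This includes each Euclidean Riesz
transform. Their proof compares the operator with the Hilbert transform on
each line, and it uses both the product structure and the square root.

We show that Davis's constant depends on neither. Our first theorem concerns
a second-order transform on a noncommutative group.

Let $\G=\R^m\times\R^d$ be a Carnot group of step two, with Lebesgue measure
and product
\[
 (x,z)(x',z')=\bigl(x+x',\,z+z'+\tfrac12[x,x']\bigr).
\]
The bracket is a skew bilinear map whose values span $\R^d$. Put
\[
 X_j=\partial_{x_j}+\tfrac12[x,e_j]\cdot\nabla_z,\qquad
 \mathcal L=-\sum_{j=1}^mX_j^2 .
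\]
We identify $Z\in\R^d$ with the central derivative $Z\cdot\nabla_z$. For a
linear form $\ell$ on $\R^d$, let $J_\ell$ be the skew matrix with entries
$\ell([e_j,e_k])$, and let $|J_\ell|=(-J_\ell^2)^{1/2}$.

\begin{theorem}\label{thm:carnot}
For every such group $\G$ and every $Z\in\R^d$,
\[
 \|Z\mathcal L^{-1}\|_{L^1(\G;\R)\to L^{1,\infty}(\G)}
 =\KD\,\|Z\mathcal L^{-1}\|_{2\to2}
 =\KD\max_{\ell\ne0}\frac{2\ell(Z)}{\tr|J_\ell|}.
\]
In particular, on the Heisenberg group $\mathbb H^n$, with $[X_j,Y_j]=Z$,
the weak-type norm is $\KD/n$.
\end{theorem}

The upper bound is a case of a general theorem. Let $(M,\mu)$ be a
$\sigma$-finite measure space, and let $P_t=e^{-tA}$ be a symmetric
sub-Markov semigroup on $L^2(M)$. Let $(\tau_s)_{s\in\R}$ be a group of
measure-preserving bijections of $M$ such that $T_su=u\circ\tau_s$ is
strongly continuous on $L^2(M)$. Denote its skew-adjoint generator by $X$.
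We always assume that
\[
 T_sP_t=P_tT_s\qquad(s\in\R,\ t\ge0).
\]

Call a pair $(F,G)$ \emph{admissible} if $F\in L^2(M;\C)$ takes values in a
compact convex set $S\ni0$, and $G$ is holomorphic near $S$, with $G(0)=0$
and $\re G'\ge0$ on $S$. We say that $X$ is \emph{subordinate} to $A$ if
\begin{equation}\label{eq:sub}
 2\left|\int_M\im G(F)\;X(\re F)\,d\mu\right|
 \le\re\int_MG(F)\,\overline{AF}\,d\mu
\end{equation}
for all admissible pairs with $F\in\Dom A\cap\Dom X$. In applications this
condition follows from an integration by parts. It holds, for example, when
$A=\nabla^*\nabla$ and $X=\nabla^*B\nabla$ with $B$ skew and $\|B\|\le1$.

The choice $G(z)=z$ gives $|\langle XF,F\rangle|\le\langle AF,F\rangle$.
Apply this to $F=(1+A)^{-1}(1-X)^{-1}H$, first for $H\in L^2\cap L^\infty$
and then, by density, for all $H\in L^2$. The joint spectral theorem gives
$|X|\le A$. Hence $\Dom A\subset\Dom X$, and
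\[
 R=XA^{-1},
\]
taken to be zero on $\ker A$, is a contraction of $L^2(M)$.

Finally, set
\[
 \Phi(t)=\int_0^t(t-r)\sec\frac{\pi r}2\,dr\quad(0\le t\le1),\qquad
 \Phi(t)=a\quad(t\ge1).
\]
This is the function used in \cite{BHV}. It is nondecreasing, and it is
continuous because $\int_0^{\pi/2}\theta/\sin\theta\,d\theta=2\beta(2)$.

\begin{theorem}\label{thm:main}
Suppose that $X$ is subordinate to $A$. Then $R$ extends uniquely from real
$L^1\cap L^2$ to a map on real $L^1(M)$ that is continuous for convergence
in measure. For every real $f\in L^1(M)$ and every $\lambda>0$,
\begin{equation}\label{eq:main}
 \lambda\int_M\Phi\Bigl(\frac{|Rf|}\lambda\Bigr)\,d\mu\le\|f\|_1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:weak}
 \lambda\,\mu\{|Rf|\ge\lambda\}\le\KD\|f\|_1 .
\end{equation}
\end{theorem}

Besides the product generators of \cite{BHV}, the theorem covers anisotropic
stable generators, sub-Laplacians on CR spheres, the Dirichlet-to-Neumann
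operator of the ball, and rotations of Gauss space. On CR spheres, equality
in \eqref{eq:weak} is attained.

\subsection{Historical background}

Ba\~nuelos and Wang \cite{BW} derived the sharp $L^p$ bound for a Riesz
transform from an inequality for orthogonal martingales. The martingale
method was carried to Lie groups, spheres and Gauss space in
\cite{Arcozzi,BO,BBC}. Dimension-free $L^p$ bounds for $Z\mathcal L^{-1}$ on
$\mathbb H^n$ appear in \cite{ST}. The martingale argument ends with a
conditional expectation, and this step loses the weak-type $(1,1)$ estimate.

Ouyang, Spector and Stockdale \cite{OSS} reached the endpoint by means of an
obstacle problem and proved the bound $2$ for the Euclidean Riesz vector.
Abstract versions, connected with the work of Br\'ezis and Strauss
\cite{BS}, are given in \cite{Ouhabaz} and \cite{BHV3}. For a local operator
$D$, the result of \cite[Section~3.2]{BHV3} bounds the weak-type norm of
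$DA^{-1}$ by twice its $L^2$ norm. To our knowledge this was the best
available estimate for the operators in Theorem~\ref{thm:carnot}. The
constant $\KD$ was obtained for product generators in \cite{BHV}, answering
\cite[Problem~7]{Banuelos}. The weak-type $(p,p)$ constants of the classical
transforms for $1<p\le2$ were then found in \cite{BHV2}.

We do not determine the sharp constant for the full Riesz vector, which is
left open in \cite{BHV}. Its $L^p$ norm is known to exceed the
one-dimensional value when $p\ne2$ \cite{DP}. Nor do we treat the horizontal
transforms $X_j\mathcal L^{-1/2}$, whose flows do not commute with
$\mathcal L$.

From \cite{BHV} we take the plan of reducing to the case $|Rf|\le1$, the
function $\Phi$, and the positivity of the divided differences of $G$. Both
steps of that plan are carried out differently here. For $|Rf|\le1$ we
differentiate Davis's function along the semigroup, in the manner of
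\cite{VN,CD}. For the reduction we replace maximization and finite-state
approximation by a monotone fixed-point construction,
Lemma~\ref{lem:trunc}. It is a Lipschitz truncation in the sense of
\cite{AF}, and its $L^1$ estimate is of the type used in \cite{BS}. It loses
no constant and requires no compactness or regularity.

Section~\ref{sec:prelim} collects the properties of Davis's function and two
criteria for subordination. Section~\ref{sec:proofs} proves
Theorems~\ref{thm:main} and~\ref{thm:carnot}, in that order.
Section~\ref{sec:apps} treats the remaining examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Davis's function}

On the strip $\Pi=\{x+iy:|y|<1\}$, define the holomorphic function $\Psi$ by
\[
 \Psi''(z)=\sech\frac{\pi z}2,\qquad \Psi(0)=\Psi'(0)=0 .
\]

\begin{lemma}\label{lem:davis}
On $\Pi$ we have $\re\Psi''>0$ and
\begin{equation}\label{eq:davis}
 |x|-a\le\re\Psi(x+iy)\le|x|-\Phi(|y|).
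\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because
$\re\cosh(\pi z/2)=\cosh(\pi x/2)\cos(\pi y/2)>0$. Since
$\int_0^\infty\sech(\pi r/2)\,dr=1$, we have $\Psi'(x+iy)\to1$ as
$x\to+\infty$, locally uniformly in $y$. Thus $\partial_x\re\Psi=\re\Psi'$
increases to $1$.

It follows that $\re\Psi(x+iy)-|x|$, which is even in $x$, decreases for
$x>0$. Its value at $x=0$ is $\Psi(iy)=-\Phi(|y|)$. Its limit at infinity is
independent of $y$, because $\partial_y\re\Psi=-\im\Psi'\to0$. For $y=0$
this limit is
\[
 -\int_0^\infty(1-\Psi'(r))\,dr
 =-\int_0^\infty r\sech\frac{\pi r}2\,dr=-a.\qedhere
\]
\end{proof}

\subsection{Criteria for subordination}

For an admissible pair we write
\[
 F=f+ig,\qquad G(F)=q+i\eta,\qquad G'(F)=\alpha+i\gamma,
\]
so that $\alpha\ge0$.

\begin{lemma}\label{lem:markov}
Let $e^{-tL}$ be a symmetric sub-Markov semigroup. If $(F,G)$ is admissible
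and $F\in\Dom L$, then $\re\int G(F)\overline{LF}\,d\mu\ge0$.
\end{lemma}

\begin{proof}
For $z,w\in S$, convexity of $S$ gives
\[
 \re\bigl[(G(z)-G(w))\overline{(z-w)}\bigr]
 =|z-w|^2\int_0^1\re G'(w+r(z-w))\,dr\ge0 .
\]
Let $H=\sum_jz_j\1_{E_j}$ be a simple function, with $z_j\in S$ and disjoint
sets $E_j$ of finite measure. The numbers
$p_{jk}=\int_{E_j}e^{-tL}\1_{E_k}\,d\mu$ are symmetric and nonnegative, and
$d_j=\mu(E_j)-\sum_kp_{jk}\ge0$. Hence
\[
 \int G(H)\,\overline{(H-e^{-tL}H)}\,d\mu
 =\frac12\sum_{j,k}p_{jk}(G(z_j)-G(z_k))\overline{(z_j-z_k)}
 +\sum_jd_jG(z_j)\overline{z_j}
\]
has nonnegative real part. Let $H\to F$ in $L^2$, divide by $t$, and let
$t\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:diffusion}
Let $\nabla$ be a gradient on $\Dom A^{1/2}$ that obeys the chain rule.
Suppose that
\[
 \int v\,Au\,d\mu=\int\nabla u\cdot\nabla v\,d\mu,\qquad
 \int v\,Xu\,d\mu=\int B\nabla u\cdot\nabla v\,d\mu
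\]
for real $u\in\Dom A\cap\Dom X$ and real $v\in\Dom A^{1/2}$, where $B$ is
pointwise skew and $\|B\|\le1$. Then $X$ is subordinate to $A$.
\end{lemma}

\begin{proof}
We have $\nabla q=\alpha\nabla f-\gamma\nabla g$ and
$\nabla\eta=\gamma\nabla f+\alpha\nabla g$. The right side of
\eqref{eq:sub} is therefore $\int\alpha(|\nabla f|^2+|\nabla g|^2)\,d\mu$.
The left side is $2|\int\alpha\,B\nabla f\cdot\nabla g\,d\mu|$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $e^{-tL}$ be a symmetric sub-Markov semigroup that commutes with the
flow; $L=0$ is allowed. Then $X$ is subordinate to $A=(-X^2+L)^{1/2}$.
\end{lemma}

\begin{proof}
The operator $e^{-yA}$ is an average of the operators $T_se^{-tL}$, so it is
sub-Markov. Let $(F,G)$ be admissible with $F\in\Dom A$. Then
$F_y=e^{-yA}F$ also takes values in $S$. Use the notation above for $F_y$,
and put
\[
 \varphi(y)=\re\int G(F_y)\overline{AF_y}\,d\mu,\qquad
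 \psi(y)=\int\eta\,Xf\,d\mu .
\]
Both functions are continuous on $[0,\infty)$ and tend to zero at infinity.
For $y>0$, the chain rule for $X$ and Lemma~\ref{lem:markov} give
\begin{align*}
 -\varphi'(y)&=\int\alpha|AF_y|^2\,d\mu
   +\re\int G(F_y)\,\overline{(-X^2+L)F_y}\,d\mu\\
 &\ge\int\alpha\bigl(|AF_y|^2+|XF_y|^2\bigr)\,d\mu .
\end{align*}
Since $X$ is skew-adjoint,
\begin{align*}
 \psi'(y)&=-\int(\gamma Af+\alpha Ag)Xf\,d\mu
           +\int(\gamma Xf+\alpha Xg)Af\,d\mu\\
 &=\int\alpha\,(Af\,Xg-Ag\,Xf)\,d\mu .
\end{align*}
Thus $2|\psi'|\le-\varphi'$. Integration over $(0,\infty)$ gives
$2|\psi(0)|\le\varphi(0)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

If $X$ is subordinate to $A$, Lemma~\ref{lem:markov} with $L=\eps$ shows
that it is subordinate to $A+\eps$. Until the last step of
Subsection~\ref{sec:limit}, we replace $A$ by $A+\eps$ with $\eps>0$. Thus
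\begin{equation}\label{eq:decay}
 \|P_t\|_{p\to p}\le e^{-\eps t}\qquad(1\le p\le\infty).
\end{equation}

\subsection{The estimate for bounded transforms}

\begin{proposition}\label{prop:strip}
If $f\in L^1\cap L^\infty$ is real and $|Rf|\le1$, then
$\int\Phi(|Rf|)\,d\mu\le\|f\|_1$.
\end{proposition}

\begin{proof}
Put $f_t=P_tf$, $g_t=P_tRf$ and $F_t=f_t+ig_t$. For $t>0$ we have
$F_t\in\Dom A$ and $Ag_t=Xf_t$. By \eqref{eq:decay}, the functions $F_t$
with $t\ge t_0>0$ take values in one compact rectangle of $\Pi$ containing
$0$, on which $\Psi''$ is bounded. Hence
\[
 I(t)=\re\int\Psi(F_t)\,d\mu
\]
is finite and differentiable for $t>0$, and $I(t)\to0$ as $t\to\infty$.

The pair $(F_t,\Psi')$ is admissible by Lemma~\ref{lem:davis}. Using
$Ag_t=Xf_t$ and then \eqref{eq:sub}, we obtain
\begin{align*}
 -I'(t)&=\re\int\Psi'(F_t)\,AF_t\,d\mu\\
 &=\re\int\Psi'(F_t)\,\overline{AF_t}\,d\mu
   -2\int\im\Psi'(F_t)\,Xf_t\,d\mu\ \ge\ 0 .
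\end{align*}
Therefore $I(t)\ge0$. Now \eqref{eq:davis} gives
$\int\Phi(|g_t|)\,d\mu\le\|f_t\|_1\le\|f\|_1$. Let $t\downarrow0$ along a
sequence for which $g_t\to Rf$ almost everywhere, and apply Fatou's lemma.
\end{proof}

\subsection{Truncation along the flow}

Fix a real $f\in L^1\cap L^\infty$ and put
\[
 u=A^{-1}f,\qquad \bar u=A^{-1}|f| .
\]
Both functions belong to $L^1\cap L^\infty$, and $|u|\le\bar u$. Fix $h,s>0$
and write
\[
 P=P_h,\qquad T=T_s,\qquad D=\frac{T-I}{s}.
\]
The formula $A^{-1}=\int_0^\infty P_t\,dt$ shows that $P\bar u\le\bar u$ and
$\|u-Pu\|_1\le h\|f\|_1$.

\begin{lemma}\label{lem:trunc}
There is a real function $v$ with $|v|\le\bar u$ and the following
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|v-Pv\|_1\le\|u-Pu\|_1$.
\item $|Dv|\le1$ almost everywhere.
\item Almost everywhere,
\begin{align*}
 v&=\min\{Tv,T^{-1}v\}+s\quad\text{on }\{v<u\},\\
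 v&=\max\{Tv,T^{-1}v\}-s\quad\text{on }\{v>u\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $|v|\le\bar u$ define
\begin{align*}
 m_+(v)&=\max\bigl\{Pv,\ \min\{Tv,T^{-1}v\}+s\bigr\},\\
 m_-(v)&=\min\bigl\{Pv,\ \max\{Tv,T^{-1}v\}-s\bigr\},\\
 \Lambda v&=\max\bigl\{m_-(v),\ \min\{u,m_+(v)\}\bigr\}.
\end{align*}
Thus $\Lambda v$ is the point of the interval $[m_-(v),m_+(v)]$ nearest to
$u$. This interval contains $Pv$, so $\Lambda v$ lies between $u$ and $Pv$.
In particular $|\Lambda v|\le\bar u$. The map $\Lambda$ preserves order and
is continuous in $L^1$. The iterates $\Lambda^k\bar u$ therefore decrease,
and they converge in $L^1$ to a fixed point $v$. It satisfies
\begin{equation}\label{eq:fixed}
\begin{gathered}
 m_-(v)\le v\le m_+(v),\\
 v=m_+(v)\ \text{ on }\{v<u\},\qquad v=m_-(v)\ \text{ on }\{v>u\}.
\end{gathered}
\end{equation}

(a) Put $w=u-v$. By \eqref{eq:fixed}, $(v-Pv)\,w\ge0$. Hence
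\[
 |v-Pv|+|w|=|v-Pv+w|=|u-Pu+Pw|\le|u-Pu|+P|w| .
\]
Integrate and use $\|P|w|\|_1\le\|w\|_1<\infty$.

(b) Put $\delta=Tv-v$, and consider a point $x$ with $\delta(x)>s$. At $x$
we have $\max\{Tv,T^{-1}v\}-s>v$, so the inequality $v\ge m_-(v)$ forces
$v(x)\ge Pv(x)$. At $\tau_sx$ we have $\min\{Tv,T^{-1}v\}+s<v$, so the
inequality $v\le m_+(v)$ forces $v(\tau_sx)\le Pv(\tau_sx)$. Since $P$ and
$T$ commute, subtraction gives
\[
 \delta\le P\delta\quad\text{on }\{\delta>s\}.
\]
The sub-Markov property gives $P\delta\le s+P(\delta-s)_+$. Therefore
$(\delta-s)_+\le P(\delta-s)_+$ almost everywhere. As $\|P\|_{1\to1}<1$, we
conclude that $\delta\le s$. The same argument with $T^{-1}$ in place of $T$
gives $\delta\ge-s$.

(c) On $\{v<u\}$, \eqref{eq:fixed} gives $v\ge\min\{Tv,T^{-1}v\}+s$, and (b)
gives the reverse inequality. The other case is symmetric.
\end{proof}

We next show that, outside a small set, the truncation either preserves the
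slope of $u$ or replaces it by $\pm1$. Put
\[
 \mathcal E_{h,s}=\{|Dv|<1,\ Dv\ne Du\}.
\]

\begin{lemma}\label{lem:count}
Suppose that $\mu\{|Rf|=1\}=0$. Then, for every set $E$ of finite measure,
\[
 \lim_{s\downarrow0}\ \sup_{h>0}\ \mu(E\cap\mathcal E_{h,s})=0 .
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$. Let $H_s$ be the set of points $x$ for which the
numbers $Du(\tau_{ks}x)$, $0\le k<N$, all belong to the same one of the
intervals
\[
 (-\infty,-1),\qquad[-1,1],\qquad(1,\infty).
\]
We claim that
\begin{equation}\label{eq:two}
 \sum_{k=0}^{N-1}\1_{\mathcal E_{h,s}}(\tau_{ks}x)\le2
 \qquad\text{for almost every }x\in H_s .
\end{equation}
Write $v_k=v(\tau_{ks}x)$ and $w_k=(u-v)(\tau_{ks}x)$. Call the edge
$(k,k+1)$ \emph{slack} if $|v_{k+1}-v_k|<s$. Every index counted in
\eqref{eq:two} gives a slack edge with $w_k\ne w_{k+1}$. By
Lemma~\ref{lem:trunc}(c), a vertex with $w_k>0$ has a neighbor at which $v$
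is lower by $s$, and a vertex with $w_k<0$ has a neighbor at which $v$ is
higher by $s$.

Suppose first that $Du>1$ on all $N$ edges, or that $Du<-1$ on all of them.
Then $w_0,\dots,w_N$ is strictly monotone, by Lemma~\ref{lem:trunc}(b).
Three slack edges would enclose two disjoint runs of consecutive vertices,
and $w$ would have a fixed strict sign on one of these runs. If the sign is
positive, take a vertex at which $v$ is smallest on that run. It has no
neighbor lower by $s$, because the edges leaving the run are slack. This is
a contradiction. If the sign is negative, take a vertex at which $v$ is
largest. Hence at most two edges are slack.

Suppose next that $|Du|\le1$ on all $N$ edges. Let $(k,k+1)$ be slack, with
$w_{k+1}>0$ and $k+1<N$. Then necessarily $v_{k+2}=v_{k+1}-s$, and so
$w_{k+2}\ge w_{k+1}>0$. The left neighbor of $k+2$ is higher, so the descent
must continue to the right. By induction, no later edge of the block is
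slack. The same holds if $w_{k+1}<0$. Thus at most one slack edge has
$w\ne0$ at its right end. By symmetry, at most one has $w\ne0$ at its left
end. This proves \eqref{eq:two}.

Integrate the sum in \eqref{eq:two} over $E$, bounding it by $N$ outside
$H_s$. Since the flow preserves $\mu$, we obtain
\[
 \mu(E\cap\mathcal E_{h,s})\le\frac{2\mu(E)}N+\mu(E\setminus H_s)
 +\max_{0\le k<N}\mu(E\setminus\tau_{ks}E).
\]
The right side does not depend on $h$. Its last term tends to zero with $s$
by strong continuity of the flow. Since $u\in\Dom X$, we have
$T_{ks}Du\to Xu=Rf$ in $L^2$ for each $k$. As $|Rf|\ne1$ almost everywhere,
the middle term also tends to zero. Finally, let $N\to\infty$.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the preceding notation, and assume first that $\mu\{|Rf|=1\}=0$. Define
\[
 M_h=\frac1h\int_0^hP_t\,dt,\qquad
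 \tilde f=\frac1s\int_0^sT_r\Bigl(\frac{v-P_hv}h\Bigr)\,dr .
\]
Then $\tilde f\in L^1\cap L^\infty$, and Lemma~\ref{lem:trunc}(a) gives
$\|\tilde f\|_1\le\|f\|_1$. The identities $I-P_h=hAM_h$ and
$X\int_0^sT_r\,dr=T_s-I$ give
\[
 R\tilde f=M_hDv .
\]
Thus $|R\tilde f|\le1$, and Proposition~\ref{prop:strip} yields
\begin{equation}\label{eq:smoothed}
 \int\Phi(|M_hDv|)\,d\mu\le\|f\|_1 .
\end{equation}

In the spectral sense, $0\le I-M_h\le I-P_h$. Consequently,
\[
 \|Dv-M_hDv\|_2\le\frac2s\|v-P_hv\|_2
 \le\frac2s\bigl(2\|\bar u\|_\infty\,h\|f\|_1\bigr)^{1/2},
\]
which tends to zero as $h\downarrow0$ with $s$ fixed. Let $\mu(E)<\infty$.
Since $\Phi$ is bounded and uniformly continuous, \eqref{eq:smoothed}
implies
\[
 \limsup_{h\downarrow0}\int_E\Phi(|Dv|)\,d\mu\le\|f\|_1 .
\]
Outside $\mathcal E_{h,s}$, either $Dv=Du$ or $\Phi(|Dv|)=a=\max\Phi$. Hence
\[
 \int_E\Phi(|Du|)\,d\mu\le\|f\|_1+a\sup_{h>0}\mu(E\cap\mathcal E_{h,s}).
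\]
Let $s\downarrow0$, apply Lemma~\ref{lem:count}, and then let $E$ increase
to $M$. We obtain $\int\Phi(|Rf|)\,d\mu\le\|f\|_1$.

By scaling, \eqref{eq:main} holds whenever $\mu\{|Rf|=\lambda\}=0$. This
excludes at most countably many values of $\lambda$, and Fatou's lemma
covers those.

We now return to the original generator. Since $|X|\le A$, the spectral
theorem gives $X(A+\eps)^{-1}f\to Rf$ in $L^2$ as $\eps\downarrow0$. Fatou's
lemma along a subsequence proves \eqref{eq:main} for $f\in L^1\cap L^\infty$,
and then, by approximation, for $f\in L^1\cap L^2$. Inequality
\eqref{eq:weak} follows because $\Phi=a$ on $[1,\infty)$. Applied to
differences, it shows that $R$ maps $L^1$-Cauchy sequences to sequences that
are Cauchy in measure. This defines the unique continuous extension to
$L^1$, and Fatou's lemma preserves \eqref{eq:main}.
\end{proof}

\subsection{Groups of step two and sharpness}

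\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
We may assume that $Z\ne0$ and, by homogeneity, that the maximum in the
statement equals $1$.

\paragraph{The upper bounds.}
The functional $J_\ell\mapsto2\ell(Z)$ has norm one with respect to the
trace norm. By the Hahn--Banach theorem there is a matrix $B$ with
$\|B\|\le1$ and $\sum_{j,k}B_{jk}(J_\ell)_{jk}=2\ell(Z)$ for every $\ell$.
We may replace $B$ by its skew part. Then
\[
 Z=\frac12\sum_{j,k}B_{jk}[X_j,X_k]=\sum_{j,k}B_{jk}X_jX_k .
\]
With $\nabla=(X_1,\dots,X_m)$, integration by parts gives
$\int v\,Zu=-\int B\nabla u\cdot\nabla v$. This holds first for test
functions $v$, and then by density for all $v$ in the form domain. By
Lemma~\ref{lem:diffusion}, $Z$ is subordinate to $\mathcal L$. Central
translations commute with the heat semigroup, so Theorem~\ref{thm:main}
applies. The $L^2$ norm is at most $1$, and the weak-type norm is at most
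$\KD$.

\paragraph{A bounded joint eigenfunction.}
Choose $\ell$ with $\ell(Z)=1$ and $\tr|J|=2$, where $J=J_\ell$. Put
\[
 \varphi(x,z)=\exp\bigl(i\ell(z)-\tfrac14|J|x\cdot x\bigr).
\]
Then $X_j\varphi=c_j\varphi$, where $c(x)=-\frac12(|J|+iJ)x$. Since
$\sum_jc_j^2=0$ and $\operatorname{div}c=-1$, we have
$\mathcal L\varphi=\varphi$ and $Z\varphi=i\varphi$.

Let $\Gamma$ be a lattice in the range of $J$, and sum the left translates:
\[
 \Theta(x,z)=\frac12\sum_{\xi\in\Gamma}\varphi\bigl((\xi,0)(x,z)\bigr)
 =e^{i\ell(z)}\theta(x).
\]
Gaussian decay shows that $\Theta$ is smooth and that $\Theta$ and
$X_j\Theta$ are bounded. By left invariance, $\mathcal L\Theta=\Theta$ and
$Z\Theta=i\Theta$. If $\Gamma$ is sufficiently sparse, then $|\theta|\le1$
everywhere and $|\theta|\ge1/4$ within a fixed distance of $\Gamma+\ker J$.
Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:density}
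 \liminf_{N\to\infty}\int b^2|\theta(Nx)|^2\ge\kappa\int b^2
 \qquad\text{for all real }b\in C_c^\infty(\G).
\end{equation}

Put $\Theta_N(x,z)=\Theta(Nx,N^2z)$. For real $u,b\in C_c^\infty(\G)$, let
\[
 u_N=u+N^{-2}b\re\Theta_N,\qquad F=\mathcal Lu+iZu,\qquad
 F_N=\mathcal Lu_N+iZu_N .
\]
The Leibniz rule gives
\begin{equation}\label{eq:wave}
 F_N=F+b\,\overline{\Theta_N}+O(1/N),
\end{equation}
uniformly and with supports in a fixed compact set. Moreover, for
$\psi\in C_c^\infty(\G)$ and every integer $k\ge1$, integration by parts in
$z$ gives
\begin{equation}\label{eq:osc}
 \int\psi\,\overline{\Theta_N}^{\,k}\longrightarrow0 .
\end{equation}
Take $u=0$ and $b\ne0$. Then \eqref{eq:density}--\eqref{eq:osc} show that
$\|Zu_N\|_2/\|\mathcal Lu_N\|_2\to1$. Thus the $L^2$ norm equals $1$.

\paragraph{The lower weak-type bound.}
We add oscillations on separated scales, following the idea of Bourgain
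\cite{Bourgain}. Fix $\delta>0$ and a bounded open set $\Omega\subset\G$ of
measure one. Let $\mathcal S$ be the set of real $u\in C_c^\infty(\Omega)$
such that
\[
 \max|Zu|<1,\qquad\int\re\Psi(\mathcal Lu+iZu)<\delta .
\]
It contains $0$. Put $\sigma=\sup_{u\in\mathcal S}\int(Zu)^2\le1$. We claim
that $\sigma=1$.

Let $u\in\mathcal S$ and $g=Zu$. Take $b=\frac12\chi(1-g^2)$, where
$\chi\in C_c^\infty(\Omega)$ and $0\le\chi\le1$. Then
\[
 |g|+b\le1-\tfrac12(1-\max|g|)^2<1 .
\]
The Taylor series of $\Psi(F+b\overline{\Theta_N})$ about $F$ therefore
converges uniformly in the point and in $N$. By \eqref{eq:wave} and
\eqref{eq:osc}, $\int\re\Psi(F_N)\to\int\re\Psi(F)$. Hence
$u_N\in\mathcal S$ for large $N$. The same two formulas give
\[
 \int(Zu_N)^2=\int g^2+\frac12\int b^2|\theta(Nx)|^2+o(1).
\]
Use \eqref{eq:density}, let $\chi\uparrow\1_\Omega$, and apply the
Cauchy--Schwarz inequality:
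\[
 \sigma\ge\int g^2+\frac\kappa8\Bigl(1-\int g^2\Bigr)^2 .
\]
Letting $\int g^2\to\sigma$ proves the claim.

Now choose $u\in\mathcal S$ with $\int(Zu)^2>1-\delta$, and put
$f=\mathcal Lu$. The first inequality in \eqref{eq:davis}, integrated over
$\Omega$, gives $\|f\|_1\le a+\delta$. For $0<\lambda<1$, Chebyshev's
inequality gives
\[
 |\{|Z\mathcal L^{-1}f|>\lambda\}|\ge1-\frac\delta{1-\lambda^2}.
\]
Let $\delta\downarrow0$ and then $\lambda\uparrow1$. The weak-type norm is
at least $1/a=\KD$.

On $\mathbb H^n$ we have $\tr|J_\ell|=2n|\ell(Z)|$, which gives the last
assertion of the theorem.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{corollary}\label{cor:examples}
Inequalities \eqref{eq:main} and \eqref{eq:weak} hold for each of the
following operators $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Fourier multiplier $i\,e\cdot\xi/\psi(\xi)$ on $\R^n$, where
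\[
 \psi(\xi)=\int_{S^{n-1}}|\xi\cdot\omega|\,d\nu(\omega),\qquad
 \max_{\xi\ne0}\frac{e\cdot\xi}{\psi(\xi)}=1,
\]
and $\nu$ is a finite positive measure that is not concentrated on a
hyperplane through the origin.
\item The operator $2(n-1)\,Z\mathcal L^{-1}$ on $S^{2n-1}\subset\C^n$,
$n\ge2$, where $Z$ generates the rotations $z\mapsto e^{is}z$ and
$\mathcal L=-\Delta+Z^2$ is the sub-Laplacian.
\item The operator $(Bx\cdot\nabla)(-\Delta+x\cdot\nabla)^{-1}$ on $\R^n$
with the standard Gaussian measure, where $B$ is a skew matrix with
$\|B\|\le1$.
\item The operator $(x_1\partial_2-x_2\partial_1)\,\mathcal N^{-1}$ on
$S^{n-1}$, $n\ge2$, where $\mathcal N$ is the Dirichlet-to-Neumann operator
of the unit ball.
\item The operator $X(-X^2+L)^{-1/2}$ of Lemma~\ref{lem:root}.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, the $L^2$ norm is $1$ and the
weak-type norm on real-valued functions is exactly $\KD$. In case
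\textup{(b)}, equality in \eqref{eq:weak} is attained.
\end{corollary}

\begin{proof}
In every case the flow commutes with the semigroup. We check subordination
and, where asserted, sharpness.

(a) Here $A=\psi(-i\nabla)$ is the positive generator of a symmetric
$1$-stable process, its domain is $W^{1,2}(\R^n)$, and $X=e\cdot\nabla$. The
vectors $\int k(\omega)\,\omega\,d\nu(\omega)$ with $|k|\le1$ form a compact
convex set with support function $\psi$. Since $e\cdot\xi\le\psi(\xi)$, this
set contains $e$. Thus, for some $k$ with $|k|\le1$,
\[
 X=\int k(\omega)\,\omega\cdot\nabla\,d\nu(\omega),\qquad
 A=\int|\omega\cdot\nabla|\,d\nu(\omega).
\]
By Lemma~\ref{lem:root} with $L=0$, the derivative $\omega\cdot\nabla$ is
subordinate to $|\omega\cdot\nabla|$. Integrating \eqref{eq:sub} in $\omega$
shows that $X$ is subordinate to $A$.

The $L^2$ norm is $1$ by Plancherel's theorem. For the lower weak-type
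bound, make a linear change of variables so that the multiplier $m$
satisfies $m(\xi_1,0)=i\operatorname{sgn}\xi_1$. The multipliers
$m(\xi_1,\delta\xi')$, $\delta>0$, all have the same weak-type norm. As
$\delta\downarrow0$, the corresponding operators converge strongly in $L^2$
to minus the Hilbert transform in $x_1$. Apply them to
$f(x_1)\1_{[0,1]^{n-1}}(x')$ and use Fatou's lemma. The weak-type norm is
then at least that of the Hilbert transform, which is $\KD$ \cite{Davis}.

(b) Let $\nabla$ be the horizontal gradient, $J$ the complex structure on
the horizontal bundle, and $\vartheta$ the standard contact form. Stokes'
theorem, applied to $v\,du\wedge\vartheta\wedge(d\vartheta)^{n-2}$, gives a
constant $c$ such that
\[
 \int J\nabla u\cdot\nabla v=c\int v\,Zu .
\]
For $u=\re z_1$ and $v=\im z_1$ we have $J\nabla u=\nabla v$, $Zu=-v$ and
$\mathcal Lv=2(n-1)v$. Hence $c=-2(n-1)$, and Lemma~\ref{lem:diffusion}
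applies.

A holomorphic homogeneous polynomial $W$ of degree $p\ge1$ satisfies
$ZW=ipW$ and $\mathcal LW=2(n-1)pW$. Thus $RW=iW$ for every $W$ in the Hardy
space $H^2$ with $W(0)=0$. By Aleksandrov's theorem \cite{Aleksandrov},
there is a nonconstant bounded holomorphic function $\varphi$ on the ball
whose boundary values have modulus one almost everywhere. After composition
with a disk automorphism, $\varphi(0)=0$. Then $\int\varphi^k=0$ for all
$k\ge1$, so $\varphi$ is uniformly distributed on the unit circle under
normalized surface measure. Put
\[
 W=\frac2\pi\log\frac{1+\varphi}{1-\varphi}
  =\frac4\pi\sum_{k\ge0}\frac{\varphi^{2k+1}}{2k+1}\in H^2,
 \qquad f=\re W .
\]
Then $|Rf|=|\im W|=1$ almost everywhere, and
\[
 \|f\|_1=\frac1{2\pi}\int_0^{2\pi}
 \frac2\pi\Bigl|\log\bigl|\cot\tfrac t2\bigr|\Bigr|\,dt=a .
\]
This gives equality in \eqref{eq:weak} with $\lambda=1$.

(c) The flow is $x\mapsto e^{sB}x$. Gaussian integration by parts gives
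\[
 \int v\,(Bx\cdot\nabla u)\,d\mu=-\int B\nabla u\cdot\nabla v\,d\mu,
\]
so Lemma~\ref{lem:diffusion} applies.

(d) Extend $F$ harmonically to the unit ball $\mathbb B$. The extension
takes values in $S$. By the divergence theorem,
\begin{align*}
 \re\int_{S^{n-1}}G(F)\,\overline{\mathcal NF}
 &=\int_{\mathbb B}\alpha\bigl(|\nabla f|^2+|\nabla g|^2\bigr),\\
 \int_{S^{n-1}}\eta\,(x_1\partial_2-x_2\partial_1)f
 &=\int_{\mathbb B}\alpha\,
   (\partial_1g\,\partial_2f-\partial_2g\,\partial_1f).
\end{align*}
These identities give \eqref{eq:sub}.

(e) This is Lemma~\ref{lem:root}.
\end{proof}

Case (a) includes the multipliers $i\xi_1/(|\xi_1|+\dots+|\xi_n|)$ and
$i(\xi_1+\dots+\xi_n)/(|\xi_1|+\dots+|\xi_n|)$. In case (c) the derivative
acts in the Gaussian variables themselves, and no line or circle is
adjoined. Case (e), with $M=\R\times Y$ or $M=\mathbb T\times Y$, recovers
the weak-type bound of \cite{BHV}. For a general flow, case (e) could also
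be deduced from that paper by transference. In Theorem~\ref{thm:carnot} and
in cases (b) and (c), the operator $A^2+X^2$ has order four and is not a
Markov generator, so no such reduction is available.

\end{document}
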